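# Colour refinement below the (n+m) log n barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berkholz, Bonsma and Grohe compute a canonical coarsest stable colouring of a digraph in time O((n+m) log n), and prove this optimal in a natural cost model. We give a zero-error randomised algorithm for the same problem whose time bound is never worse. It is o(m log n) whenever m = n^{2−o(1)}, and linear whenever m ≥ n²/2^{O(√log n)}. Deterministic variants also take o(m log n) time for m = n^{2−o(1)}, and linear time for m = Θ(n²). For connected port-labelled graphs of any density we compute the coarsest stable partition in expected time O(m + n log\* n). This minimises permutation automata in almost linear time. Finally, we extend the Ω(m log n) cost lower bound to all densities.

## 1. Introduction

Let G = (V,E) be a digraph with n vertices, m edges, no parallel edges, and a colouring α: V → {1,…,n}. Undirected graphs are treated as symmetric digraphs. For R ⊆ V put

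$$c_R(u)=|N^+(u)\cap R|.$$

A partition of V is *stable* if, for every class R, the function c_R is constant on every class. *Colour refinement* computes the coarsest stable partition that refines α. A colouring method is *canonical* if every colour-preserving isomorphism between two inputs also preserves the output colours.

We use the word RAM with Θ(log n)-bit words and adjacency-list input. Logarithms are binary.

### Previous results

The best known running time is O((n+m) log n). It is due to Cardon and Crochemore [2] and Paige and Tarjan [3], building on Hopcroft [4]. McKay [5] computed a canonical colouring in time O(n² log n). The main theorem of Berkholz, Bonsma and Grohe [1] computes one in time O((n+m) log n).

Later work extends this bound to matrices and coalgebras [6,7]. To our knowledge it has not been improved at any edge density, even with randomisation. The recent randomised algorithm of [8] is designed for GPUs and has worst-case expected time O(nm).

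The bound is usually called optimal because of the following result of [1]. A *refining operation* (R,S) takes two unions of current classes. It splits the classes inside S by their numbers of neighbours in the classes inside R. Its *cost* is the number of adjacent pairs in R×S. On certain graphs with m = Θ(n log n), every sequence of such operations from the one-class partition to a stable partition costs Ω(m log n). Related lower bounds are known for bisimulation [9] and for online splitting strategies [10].

Whether deterministic automata can be minimised in linear time is posed as an open problem in [1]. The best general bound is again O((n+m) log n) [4,11]. Linear time is known for one-letter automata [12], and for acyclic automata and automata whose nontrivial strong components are cycles (Revuz; Almeida and Zeitoun; see [13]).

### New results

Put ρ = 4n²/(n+m) ≥ 2 and λ = log(ρ log n).

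**Theorem 1.** For every coloured digraph, a canonical surjective colouring whose classes form the coarsest stable refinement of α can be computed

- **(a)** by a zero-error randomised algorithm in expected time
$$O\left((n+m)\left(1+\frac{\log^2\rho}{\log n}\right)\right);$$
- **(b)** deterministically in time O((n+m) λ log(2 + (log n)/λ));
- **(c)** deterministically in time O(n²).

All three algorithms output the same colouring, which does not depend on the random choices.

Bounds (a) and (b) are always O((n+m) log n), and both are o(m log n) when m = n^{2−o(1)}. For example:

| Edges | Previous bound | Randomised | Deterministic |
|---|---|---|---|
| Θ(n²) | m log n | m | m |
| n²/polylog n | m log n | m | m (log log n)² |
| n²/2^{√log n} | m log n | m | m √(log n) log log n |

Our second algorithm also covers sparse inputs. A *port graph* is a vertex-coloured digraph with labelled arcs, loops and parallel arcs allowed. The arcs with label a form a partial injection v ↦ va, and their reverses are exactly the arcs with some label ā. Colours and labels are integers of size O(n+m).

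Let ≡ be the coarsest equivalence relation that refines the colouring and is stable for each label. That is, if u ≡ v, then ua and va are either both undefined or equivalent.

**Theorem 2.** On a connected port graph with n vertices and m arcs, ≡ can be computed by a zero-error algorithm in expected time O(m + n log\* n). In particular:

- **(a)** This bound holds for colour refinement on connected undirected graphs in which no vertex has two neighbours of the same initial colour.
- **(b)** A deterministic automaton with n states and k letters, each of which permutes the states, can be minimised in expected time O(kn + n log\* n).

Finally, we show that no choice of refining operations achieves the speed-up of Theorem 1 in the cost model of [1].

**Theorem 3.** For all sufficiently large n and all μ with n ≤ μ ≤ n², there is an undirected graph with n vertices and Θ(μ) edges on which every sequence of refining operations from the one-class partition to a stable partition costs Ω(μ log n).

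The algorithms of Theorem 1 do perform refining operations, but without visiting the edges one at a time. So on dense graphs the optimal cost in this model can exceed the actual running time by a factor Ω(log n).

**Scope.** We do not improve O((n+m) log n) for unrestricted graphs with m ≤ n^{2−ε}. Theorem 2 computes the partition but not canonical colour names. Linear-time minimisation of general automata remains open.

**Credits.** Besides the algorithm of [1] and Hopcroft's smaller-half principle, we use tabulation in the style of the Four Russians [14] and Freivalds' fingerprints [15]. Keeping one fingerprint per bucket and scanning only the buckets that fail is also used for decremental connectivity in [16]. Forcing splits to occur level by level, as in Theorem 3, is an idea from [1].

## 2. The reference run

First replace α(v) by the rank of the pair (α(v), d⁺(v)) among the pairs that occur. This is canonical, takes linear time, and does not change the coarsest stable refinement. From now on, vertices in the same class have the same out-degree.

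The *reference run* is Algorithm 1 of [1] on this input. It keeps a stack, which initially holds all colours in increasing order. Until the stack is empty, it repeats the following *step*.

1. Pop a colour. Its current class R is the *splitter*.
2. In increasing order of colour, take each class on which c_R is not constant and cut it according to the value of c_R.
   - The part with the least value keeps the colour. The other parts receive the next unused colours, in increasing order of value.
   - If the old colour is on the stack, push the new colours. Otherwise push the colours of all parts except the first largest one. Colours are pushed in increasing order.

We use two facts from [1, Sections 3.2 and 3.3].

- The output is a canonical surjective colouring, and its classes form the coarsest stable refinement.
- With the classes stored as doubly linked lists, a step that creates k colours takes time O(|R| + Σ_{v∈R} d⁻(v) + k log k). We call this the *standard implementation*. Its total time is O((n+m) log n).

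If all values c_R(u) are already known, a step can instead be done in time O(n), by radix sorting the pairs (colour, c_R(u)).

Two splitters are disjoint or nested. After R is popped, a vertex of R returns to a class on the stack only by lying in a part of at most half the size of its class. Hence a later splitter inside R has size at most |R|/2.

Call j = ⌊log |R|⌋ the *level* of R. Then **splitters of the same level are disjoint**. With ℓ = ⌈log n⌉, this gives

$$\#\{R:\ |R|\ge x\}\le 4n/x\quad(x\ge1),\qquad \sum_R|R|=O(n\ell).\tag{1}$$

These properties use only the stack rule. They remain true in a run that cuts some classes incorrectly.

All three algorithms of Theorem 1 reproduce the reference run.

## 3. The deterministic algorithms

**Proof of Theorem 1(c).** Store each in-neighbourhood as a bit vector in O(n/ℓ) words. To compute c_R, add the vectors of the vertices of R along a balanced binary tree.

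Store a vector of h-bit numbers as h bit vectors. Bitwise schoolbook addition of two such vectors takes time O(hn/ℓ). The tree has O(|R|/2^h) nodes of height h, so all additions together take time O(|R|n/ℓ).

For a splitter of level j, unpacking the result and doing the step take time O((j+1)n). There are at most n/2^j such splitters. By (1), the total time is O(n²). ∎

Now consider (a) and (b). If m < n^{1.95}, then log ρ = Θ(log n), and the standard implementation meets both bounds. So for the rest of Sections 3 and 4, assume that m ≥ n^{1.95} and that n is sufficiently large.

Let B = 2^b be the least power of two that is at least ρℓ². Then

$$b=\Theta(\lambda),\qquad B\le n^{0.06},\qquad n^2\ell^2/B\le m.\tag{2}$$

**Lemma 4.** Let q ≥ 1 be an integer with 4^{bq} ≤ √n. After O(m) preprocessing time, all values c_R(u) for any given R can be computed in time

$$O\left(\sum_{v\in R}\left(\frac{d^-(v)}q+\frac nB\right)+nq\,4^{bq}\right).$$

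*Proof.* Divide V = {1,…,n} into ⌈n/B⌉ intervals of length at most B. Sort all adjacency lists by one bucket sort. For each v and each interval, cut the in-neighbours of v in that interval into *chunks* of q vertices, the last possibly shorter. Then v has at most d⁻(v)/q + ⌈n/B⌉ chunks.

Encode a chunk by its interval number and q fields of 2b bits. Each field holds an offset in {1,…,B}, or zero for padding. The codes are integers below n·4^{bq} ≤ n^{3/2}. All of them can be computed in time O(m).

Given R, clear an array with one counter per code. For every chunk of every v ∈ R, increment the counter of its code. Finally, for each code, add its counter to the totals of the at most q vertices that it lists. The resulting totals are the values c_R(u). ∎

**Proof of Theorem 1(b).** For splitters of level j < 8b, use the standard implementation. This takes time O(mb + nℓ) in total.

For level j ≥ 8b, use Lemma 4 with q the largest power of two not exceeding j/(8b). Then 4^{bq} ≤ 2^{j/4} and 1/q = O(b/j). There are at most n/2^j splitters of level j, and they are disjoint. Together they take time

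$$O\left(\frac{mb}{j}+\frac{n^2}{B}+n^2\ell\,2^{-3j/4}\right).$$

Summing over 8b ≤ j ≤ ℓ and using (2) gives O(mb log(2+ℓ/b)). Only O(log(2+ℓ/b)) values of q occur, so the preprocessing fits within the same bound. ∎

## 4. The randomised algorithm

Over the whole reference run, only O(n log n) vertex moves are needed. We use fingerprints to locate the vertices that must move, without computing the counts of most other vertices.

### 4.1 Leaders and deviants

Choose a uniformly random order of V. The *leader* of a class is its first vertex. Write lead(u) for the leader of the class of u. A vertex that becomes a leader remains one.

For a splitter R, call u a *deviant* if c_R(u) ≠ c_R(lead(u)).

Represent each class by a record that holds its colour, its size, and a balanced search tree of its vertices. Vertices point to their records, and an array maps colours to records. A whole class can therefore be recoloured in constant time.

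Suppose we are given the D_R deviants, their counts, and the counts of their leaders. Then the step takes time O((1+D_R)ℓ). We sort the deviants by colour and count and move them into new records, while the leader's part keeps the old record. The sizes and counts of all parts are now known, so we can assign colours and update the stack exactly as in the reference run.

**Lemma 5.** In the reference run, the expected total number of deviants is at most 2n log n.

*Proof.* The partitions do not depend on the random order, so the leader of each class C is uniform in C. Suppose C is cut into parts of sizes a₁ ≥ a₂ ≥ ⋯. The expected number of deviants in C is

$$\sum_i\frac{a_i}{|C|}(|C|-a_i)\le (|C|-a_1)+\sum_{i\ge2}a_i=2(|C|-a_1).$$

For each of the |C|−a₁ vertices outside the largest part, the class size at least halves. This happens at most log n times per vertex. ∎

### 4.2 Finding the deviants

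To *probe* u means to compute c_R(u) exactly, by searching for each vertex of R in the sorted out-list of u. This takes time O(|R|ℓ).

Independently of the order, choose independent uniform integers r_u ∈ {1,…,n³} for u ∈ V. We maintain the sum of the r_u over each class. All integers below have O(log n) bits.

We now describe a *monitor* with an integer parameter g ≤ n. A class is *heavy* if it has more than g vertices, and *light* otherwise.

**Bins.** Initially, distribute the vertices of the heavy classes among ⌈n/g⌉ bins of size at most g. Whenever a light class is present at the start or is cut from a heavy class, move all its vertices into the current *fresh* bin. Once that bin has at least g vertices, start a new fresh bin. Vertices in fresh bins never move again.

Thus there are O(n/g) bins, each of size less than 2g. Every light class lies in a single bin, and every vertex changes its bin at most once.

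**Weights.** The leader u of a light class C has weight w_u = −Σ_{v∈C∖{u}} r_v. Every other vertex has weight w_u = r_u.

**Stored sums.** For bins J, vertices v and heavy classes C, maintain

$$M[J,v]=\sum_{u\in J,\ (u,v)\in E}w_u,\qquad W[J,C]=\sum_{u\in J\cap C}r_u.$$

The array M has O(n²/g) entries. Of W we store only the nonzero entries, in one search tree per heavy class. There are at most n/g heavy classes, so W has O(min{n, n²/g²}) nonzero entries.

**Lemma 6.** If D deviants are moved in total, the monitor can be initialised and maintained in time O(n²/g + m + (n+D)ℓ).

*Proof.* Initialisation takes time O(n²/g + m + nℓ). Updating W and the class sums takes time O(ℓ) per deviant and per change of bin.

Updating M takes time O(1+d⁺(u)) whenever u changes its bin or its weight. Changes of bin, together with the weight changes made at the same time, cost O(n+m) in total.

Every other weight change occurs when a light class is cut, and affects only the leaders of its parts. Each vertex becomes a leader at most once, so the new leaders cost O(n+m) in total. Charge the change of the old leader to one of the new leaders, which has the same out-degree. ∎

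**Queries.** Given a splitter R, probe the leader u_C of every heavy class C. For each bin J compute

$$Z_J=\sum_{v\in R}M[J,v]-\sum_{C\text{ heavy}}W[J,C]\,c_R(u_C).$$

The first sum equals Σ_{u∈J} w_u c_R(u). Every light class that meets J is contained in J, so the definition of the weights gives

$$Z_J=\sum_{u\in J}r_u\bigl(c_R(u)-c_R(\operatorname{lead}(u))\bigr).\tag{3}$$

For every bin with Z_J ≠ 0, probe all its vertices and report its deviants. The counts of their leaders are available, since each such leader lies in the same bin or belongs to a heavy class.

Every reported vertex is a deviant, and its reported count is exact. The only possible error is to miss a deviant.

By (3), each probed bin yields at least one reported deviant. So a query that reports D_R deviants takes time

$$O\left(|R|\,\ell\left(\frac ng+gD_R\right)+\min\{n,\ n^2/g^2\}\right).\tag{4}$$

### 4.3 One attempt

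An *attempt* simulates the reference run using two monitors, with parameters B and ⌈n^{2/3}⌉. Both are updated after every step. The attempt aborts as soon as more than 8nℓ deviants have been reported.

By Lemma 6, (1) and (2), listing the splitters and maintaining all data structures take time O(m). The method for finding deviants depends on |R|.

**Small splitters: |R| < n^{1/6}.** Query the monitor with g = ⌈n^{2/3}⌉. By (1) and (4), the total time is

$$O(n^{4/3}\ell^2+n^{11/6}\ell^2+n^{5/3})=O(m).$$

**Medium splitters: n^{1/6} ≤ |R| < n/B².** Query the monitor with g = B. There are O(n^{5/6}) such splitters. By (1), (2) and (4), the total time is

$$O\left(\frac{n^2\ell^2}{B}+\frac n{B^2}\cdot\ell\cdot B\cdot n\ell+n^{11/6}\right)=O(m).$$

**Large splitters: |R| ≥ n/B².** Compute all counts by Lemma 4 with q = ⌊(log n)/(4b)⌋, and read off the deviants. There are at most 4B² such splitters, and they lie on O(b) levels. The total time is

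$$O\left(m+b\left(\frac mq+\frac{n^2}B\right)+B^2n^{3/2}\ell\right)=O\left(m+\frac{mb^2}{\ell}\right).$$

Since b = O(log ρ + log log n), every attempt runs within the bound of Theorem 1(a). This holds whether or not it misses deviants.

**Lemma 7.** With probability at least 1/2, an attempt finishes and reproduces the reference run.

*Proof.* Fix the random order and consider the reference run. Its splitters, leaders and bins do not depend on the r_u.

Whenever a bin contains a deviant, (3) is a fixed nonzero linear form in the r_u. It therefore vanishes with probability at most n⁻³. There are O(n²) pairs of a step and a bin, so with probability 1−O(1/n) none of these forms vanishes. In that case, by induction on the steps, the attempt follows the reference run until it finishes or aborts.

By Lemma 5 and Markov's inequality, the reference run has more than 8nℓ deviants with probability at most 1/4. ∎

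### 4.4 Removing the error

It would not suffice to check that the final partition is stable, because a missed deviant can cause equivalent vertices to be separated. We check the entire run instead.

**Lemma 8.** Whether a finished attempt missed a deviant can be decided deterministically in time O(m+nℓ).

*Proof.* Let R₁,…,R_T be the splitters of the attempt, and let π_t be its partition after step t. No deviant was missed if and only if c_{R_t} is constant on every class of π_t, for every t.

For a vertex u that is not a leader in π₀, let τ(u) be the last t ≤ T such that u is not a leader in π_t. Let p(u) be its leader in π_{τ(u)}. Both are recorded when u becomes a leader, or at the end. We claim that no deviant was missed if and only if

$$c_{R_t}(u)=c_{R_t}(p(u))\quad\text{for all such }u\text{ and all }1\le t\le\tau(u).\tag{5}$$

The condition is necessary, because u and p(u) share a class of π_t for t ≤ τ(u). Conversely, assume (5) and fix t. If u is not a leader in π_t, then p(u) is an earlier vertex of the same class with the same count. Iterating p reaches the leader. This proves the claim.

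To check (5), build the containment tree of the splitters, with an extra root and one leaf for each vertex. The parent of a splitter is the most recent earlier splitter that contains it, if there is one. So by (1) the tree has O(n) nodes and can be built in time O(nℓ).

Preprocess the tree in linear time for constant-time lowest common ancestor and level ancestor queries [17]. Bucket sort all out-lists into depth-first order.

Fix u. Add +1 at each leaf in N⁺(u) and −1 at each leaf in N⁺(p(u)). The sum below the node R_t is then c_{R_t}(u) − c_{R_t}(p(u)).

Let K consist of the root, these leaves, and the lowest common ancestors of consecutive ones in depth-first order. The set K is closed under lowest common ancestors. It has size O(1+d⁺(u)), since d⁺(p(u)) = d⁺(u). A stack scan of the two merged out-lists builds the tree induced on K, with its subtree sums, in time O(|K|).

Let x ∈ K have nearest proper ancestor y in K. The sum is constant along the path from x up to the child of y. A splitter on none of these paths has sum zero. Ancestors are used earlier than their descendants, so the earliest splitter with nonzero sum is the top node of one of these paths.

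One level ancestor query per path therefore finds the least t at which the two counts differ, if there is one. Compare it with τ(u). Over all u, this takes time O(n+m). ∎

**Proof of Theorem 1(a).** Make independent attempts until one finishes and passes the check of Lemma 8. Its output is that of the reference run. By Lemma 7, the expected number of attempts is at most two. ∎

## 5. Port graphs and permutation automata

We now prove Theorem 2. The algorithm grows many copies of one vertex set in parallel. When it finds a difference between the copies, it continues with the minority.

First refine the colouring by the set of labels that leave each vertex, and sort each vertex's arcs by label. Bucket sorting and lexicographic sorting do this in time O(n+m). The relation ≡ is unchanged.

### 5.1 Tiles

We maintain a partition of V into *tiles*. A tile is a growable array of *blocks*. A block is a growable array of vertices and has an integer *rank*. We use the following terms.

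- The *address* of a vertex is the index of its block together with its index in that block.
- The *layout* of a tile is the sequence of ranks and lengths of its blocks.
- Each tile has a *type*. The *tag* of a vertex is its address together with the type of its tile.
- Two tiles of the same type are *parallel* if their vertices at equal addresses are equivalent under ≡.

Each vertex stores its block and index, and each block stores its tile and index. So the tag of a vertex, and the vertex at a given address of a given tile, can be found in constant time.

We keep two invariants.

- **(I1)** Tiles of the same type have the same layout, and have the same colours at equal addresses.
- **(I2)** Equivalent vertices have the same tag and lie in parallel tiles.

Initially each vertex forms a tile with one block of rank 0, and its type is its colour. Both invariants hold. One type, chosen arbitrarily, is called *active*.

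A *port* is an address together with the index of an arc that leaves the vertex at that address. By (I1), all active tiles have the same ports, with the same labels. Let out(x,p) be the tag of the head of the arc at port p of tile x.

### 5.2 The algorithm

The algorithm runs in phases i = 0,1,…. At the start of phase i, append a new empty block of rank i to each active tile. Then choose any active tile x₀.

To *examine* a port p, compute out(x,p) for every active tile x, and proceed as follows.

- **Split.** If the values are not all equal, divide the active tiles into those that agree with x₀ and the rest. Give the larger group a new, inactive type, breaking ties arbitrarily. The phase ends.
- **Absorb.** If all values are equal and name an inactive type, each active tile x absorbs the tile to which its port p leads. Treat the blocks of the absorbed tile in order. A block of rank r is appended to x if i ≤ 2^{r/2}. Otherwise its vertices are appended to the block that x received at the start of the phase, and the old block is discarded.

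The absorbed tiles are distinct. Otherwise two arcs with the same label and different tails would lead to the same address of the same tile, contradicting injectivity. The addresses already present in an active tile do not change, and the new addresses are assigned in the same way in all active tiles.

A phase has two parts.

1. Go through the ports of x₀, including those it acquires along the way. Examine each port that leads to an inactive tile.
2. If no split has occurred, all ports of x₀ now lead to active tiles. Go through the other active tiles x in uniformly random order, comparing out(x,p) with out(x₀,p) for all p. At the first difference, examine that port, which causes a split. If there is no difference, stop and output the partition of V by tags.

### 5.3 Correctness

Both operations preserve (I1).

In parallel active tiles, a port p leads to equivalent vertices, and these have equal tags by (I2). So a split never separates parallel tiles, and it preserves (I2).

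Now consider an absorption at a port p with label a. By the same observation, parallel active tiles absorb parallel tiles, so they remain parallel.

It remains to consider parallel inactive tiles z and z′ where z is absorbed by x. Let u ∈ x be the tail of port p, and let v = ua ∈ z. Let v′ ≡ v be the vertex at the same address in z′. Since vā = u, the vertex u′ = v′ā exists and satisfies u′ ≡ u. By (I2), u′ lies at the address of u in an active tile x′ parallel to x. Since u′a = v′, the tile x′ absorbs z′. Thus (I2) is preserved.

When the algorithm stops, no arc leaves the union of the active tiles. The graph is connected, so this union is V. Moreover, out(x,p) does not depend on x. Hence the partition by tags is stable for every label and refines the colouring, so equal tags imply equivalence. The converse is (I2). The output is therefore exactly ≡.

### 5.4 Running time

Let s_i be the number of active tiles in phase i. Since s_{i+1} ≤ s_i/2, we have

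$$s_i\le n/2^i,\qquad \sum_i s_i\le2n,\qquad \sum_i 1/s_i\le2.$$

**Examinations.** Examining a port takes time O(s_i), apart from the handling of blocks. An absorption reduces the number of tiles by s_i, and a split happens at most once per phase. So all examinations take time O(n). The same bound covers starting the phases and generating the random orders.

**Part 1.** At most 3n blocks are ever created. By (I1), an active tile in phase i has O((n+m)/s_i) blocks, vertices and ports. We keep the unscanned vertices of x₀ in a queue. Scanning x₀ then takes total time O(Σ_i (n+m)/s_i) = O(n+m).

**Part 2.** Suppose that d ≥ 1 active tiles differ from x₀. The expected position of the first of them in the random order is s_i/(d+1). Conditional on the past, the expected time is therefore O((n+m)/d).

Whichever port is found, at most d tiles disagree with x₀ there. Hence s_{i+1} ≤ d, and the sum of 1/d over these phases is always at most 2. The final phase, in which d = 0, takes time O(n+m). So Part 2 takes expected time O(n+m) in total.

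**Handling blocks.** At most 2n/2^r blocks of rank r are created. A block is handled at most once per phase, because active tiles are never absorbed. So a block of rank r is handled at most 2^{r/2}+2 times. The total is

$$\sum_{r\ge0}\frac{2n}{2^r}\left(2^{r/2}+2\right)=O(n).$$

**Copying vertices.** A vertex copied in phase i enters a block of rank i. So the phases i₁ < i₂ < ⋯ in which a given vertex is copied satisfy i_{h+1} > 2^{i_h/2}. All of them are at most log n, so there are O(log\* n) of them.

The expected total time is O(m + n log\* n).

### 5.5 The two consequences

For Theorem 2(a), give the arc (u,v) the label (α(u),α(v)), and renumber the labels by radix sort. By assumption this is a port graph, and ≡ is the coarsest stable refinement of α.

For Theorem 2(b), discard the unreachable states, colour the remaining states by acceptance, and add the inverse of every letter. The inverse of a permutation of a finite set is a power of that permutation. So the reachable states form a connected port graph, and ≡ is the Myhill–Nerode equivalence. ∎

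## 6. A cost lower bound at every density

We prove Theorem 3 by constructing a dense graph. Vertices that trigger each new split are hidden in one large class, which makes separating them expensive.

### 6.1 Construction

Let k ≥ 2 and Q = {0,1}^k. List the binary strings of lengths 1,…,k−1 as u₁,…,u_N, first by length and then lexicographically. Here N = 2^k−2. Define the Haar functions φ_j on Q by

$$\varphi_j(w)=\begin{cases}1&\text{if }u_j0\text{ is a prefix of }w,\\-1&\text{if }u_j1\text{ is a prefix of }w,\\0&\text{otherwise,}\end{cases}$$

and put φ_{N+1} = 0.

Each φ_j has sum zero, and for i < j the function φ_i is constant on the support of φ_j. In particular, these functions are orthogonal. Consecutive ones have disjoint supports. Hence

$$h_0=\varphi_1,\qquad h_j=\varphi_j+\varphi_{j+1}\quad(1\le j\le N)$$

take values in {−1,0,1}.

Let H be the list consisting of h₀, the functions ±h₁,…,±h_N, and 2^k copies of the zero function. Then |H| = 3·2^k−3.

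The graph G_k is bipartite, with sides X = Q×{0,1} and Y = H×{0,1}. Join (w,β) to (h,γ) if h(w) = 1, or if h(w) = 0 and β = γ. Thus:

- (h,γ) has 1+h(w) neighbours in {w}×{0,1};
- (w,β) has 1+h(w) neighbours in the *pair* {h}×{0,1}.

The graph has fewer than 8·2^k vertices and Θ(4^k) edges. We allow any number of isolated vertices to be added. Let Z ⊆ Y be the set of 2^{k+1} vertices that belong to zero functions.

**Lemma 9.** For 1 ≤ j ≤ N, every stable partition separates (h_j,0) from Z.

*Proof.* Fix a stable partition, and call a function on the vertices *invariant* if it is constant on each class. Invariant functions are closed under linear combinations and under the adjacency matrix A. Regard φ_j as a function on the vertices that is zero outside X.

Vertices of Y have degree 2^k, while (w,β) has degree |H|+φ₁(w) > 2^k. So the indicator 1_X and the function φ₁ are invariant.

At (h,γ), the function Aφ_j has the value ⟨h,φ_j⟩, where inner products and norms are taken over Q. It follows that

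$$A^2\varphi_1=\|\varphi_1\|^2(1_X+3\varphi_1+2\varphi_2),$$
$$A^2\varphi_j=2\|\varphi_j\|^2(\varphi_{j-1}+2\varphi_j+\varphi_{j+1})\qquad(2\le j\le N).$$

By induction every φ_j is invariant, and hence so is Aφ_j. This function is nonzero at (h_j,0) and zero on Z. ∎

### 6.2 Every split is expensive

For 1 ≤ j ≤ N+1, let σ_j be the partition with the following classes:

- the classes of X determined by the values of φ₁,…,φ_j;
- the pair of h₀, and the pair of each of ±h₁,…,±h_{j−1};
- the set Y_j of all remaining vertices of Y;
- the set of isolated vertices, if there are any.

Then σ_{j+1} refines σ_j. For j ≤ N, the two sets X_j^± = {(w,β) : φ_j(w) = ±1} are classes of σ_j.

**Lemma 10.** Let j ≤ N. Suppose that two vertices in one class of σ_j have different numbers of neighbours in a class U of σ_j. Then U is X_j^+ or X_j^−. Moreover, both vertices lie in Y_j, and they lie in different classes of σ_{j+1}.

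*Proof.* Every vertex of X has |Y_j|/2 neighbours in Y_j, since the contributions of h_i and −h_i cancel. Its numbers of neighbours in the pair classes depend only on φ₁,…,φ_j. So the two vertices lie in Y, and U = U′×{0,1} ⊆ X.

The vertex (h,γ) has |U′| + Σ_{w∈U′} h(w) neighbours in U. This does not depend on γ, so the two vertices belong to different pairs inside Y_j.

For i > j, the support of φ_i lies in a single class of σ_j, so φ_i sums to zero on U′. Hence, within Y_j, the sum Σ_{w∈U′} h(w) is nonzero only if h = ±h_j and U = X_j^±. Finally, the pairs of h_j and −h_j are classes of σ_{j+1}. ∎

**Proof of Theorem 3.** Let π₀,π₁,…,π_T be obtained by refining operations, where π₀ has one class and π_T is stable. For j ≤ N, let t_j be the first t such that σ_j does not refine π_t. It exists by Lemma 9.

Let (R,S) be operation number t_j. Just before it, every class is a union of classes of σ_j. The operation separates two vertices of one class of σ_j. By Lemma 10, R contains X_j^+ or X_j^−, and S contains Y_j ⊇ Z.

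Each vertex of Z has 2^{k−|u_j|−1} neighbours in each of X_j^+ and X_j^−. So the operation costs at least 4^k·2^{−|u_j|}.

Lemma 10 also shows that σ_{j+1} still refines π_{t_j}. Hence t₁ < t₂ < ⋯ < t_N, and the total cost is at least

$$4^k\sum_{j=1}^N2^{-|u_j|}=(k-1)4^k.$$

Given n ≤ μ ≤ n², take the largest k with 8·2^k ≤ √μ, and pad G_k to n vertices with isolated vertices. Then 4^k = Θ(μ) and k = Θ(log n). ∎
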